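# Programmable photonic gate array with the minimum number of quantum emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a photonic gate array that implements any operator on $N$ dual-rail qubits exactly, with asymptotically as few nonlinear elements as possible. The device is a rectangular mesh of Mach-Zehnder interferometers on $M$ waveguides, with one row of identical quantum emitters along its edge. For $N\ll M\le 2^{N/10}$, we prove that the minimum number of emitters is $(1+o(1))\,4^N/(2M)$ for operators and $(1+o(1))\,2^N/M$ for states, for any fixed nonzero two-photon phase. In this range the device also has the asymptotically minimal number of phase shifters and optical depth. For every other $M\ge 2N$, we determine the minimum up to a constant factor. With only the $2N$ waveguides that carry the qubits, $(1+o(1))\,4^N/N$ emitters suffice, a factor of $N/2$ below the lower bound for lattices of controlled-$\sigma_z$ cells.

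## I. Introduction

Meshes of tunable Mach-Zehnder interferometers (MZIs) are the standard way to build reconfigurable linear optics. The Reck and Clements layouts realize every transformation of $M$ modes with exactly as many phase shifters as the transformation has parameters, and the Clements layout also minimizes the optical depth [1, 2].

Deterministic operations on several photons require nonlinear elements as well. Bartlett and Fan [3] proposed a quantum programmable gate array (QPGA) in which MZIs rotate dual-rail qubits and pairs of quantum emitters [4] apply controlled-$\sigma_z$ ($\mathrm c\sigma_z$) gates. They showed that it implements any $N$-qubit operator with $\mathcal O(N^34^N)$ gates and any state with $\mathcal O(N^22^N)$ gates. Quantum optical neural networks use similar components [5, 6], and a programmable nonlinearity has been demonstrated with a quantum dot [7].

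Emitters are the most demanding components of such a device, so it matters how many are needed. Better compilers help only up to a point. A recent construction uses about $\frac{85}{192}4^N$ two-qubit gates [8], and no circuit of single-qubit and $\mathrm c\sigma_z$ gates can use fewer than $(4^N-3N-1)/4$ in the worst case [9]. Photons can evade this bound by leaving the dual-rail encoding during the computation [10, 11]. In the closest earlier work, Wei, Liu, and Liu [12] transfer all $N$ qubits to one photon in $2^N$ waveguides. They obtain the optimal orders of $2^N$ nonlinear gates for operators and $2^{N/2}$ for states. They also prove lower bounds of order $4^N/M$ and $2^N/M$ for a device with $M$ modes. Their constructions meet these bounds only at exponential width, and only up to unspecified constants.

Here we describe a gate array that meets the bounds at every width, and that attains the optimal leading constant over a wide range of widths. Let $K_{\rm op}$ and $K_{\rm st}$ be the smallest numbers of emitters that suffice for every $N$-qubit operator and every $N$-qubit state on $M$ waveguides. For all $M\ge2N$ we show that

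$$
K_{\rm op}=\Theta\!\left(\frac{4^N}{\min(M,2^N)}\right),\qquad
K_{\rm st}=\Theta\!\left(\frac{2^N}{\min(M,2^{N/2})}\right). \tag{1}
$$

Our main result is that, for $2N\le M\le2^{N/10}$,

$$
(1-o(1))\frac{4^N}{2M}\le K_{\rm op}\le(1+o(1))\frac{4^N}{2M-3N}, \tag{2}
$$

$$
(1-o(1))\frac{2^N}{M}\le K_{\rm st}\le(1+o(1))\frac{2^N}{M-3N/2}. \tag{3}
$$

The two sides agree whenever $M/N\to\infty$. All asymptotic statements are for $N\to\infty$, uniformly in $M$, at any fixed nonzero two-photon phase. The implementations are exact and use no measurements or ancillary photons.

Section II presents the architecture. In Section III we derive the lower bounds and obtain Eq. (1) by combining the encoder of Ref. [12] with standard decompositions. In Section IV we prove the upper bounds in Eqs. (2) and (3) by a different construction, in which almost every emitter contributes almost all of its $2M-2$ available parameters.

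## II. Photonic gate arrays with one row of emitters

The device has $M$ waveguides, each treated as one bosonic mode. The first $2N$ hold $N$ dual-rail qubits at the input and output, and the others begin and end in vacuum. An emitter acts on one waveguide as

$$
|0\rangle\mapsto|0\rangle,\qquad|1\rangle\mapsto|1\rangle,\qquad|2\rangle\mapsto e^{i\varphi}|2\rangle, \tag{4}
$$

where $\varphi\notin2\pi\mathbb Z$ is fixed. Higher photon numbers may acquire arbitrary fixed phases; our circuits never send more than two photons into an emitter. Each cell of the QPGA in Ref. [3] contains two such elements with $\varphi=\pi$.

A circuit is any sequence of passive interferometers and emitters, and its *cost* is the number of emitters. Write $\hat L$ for the interferometer with matrix $L\in\mathrm U(M)$. For a unit vector $v\in\mathbb C^M$, write $R(v)$ for an emitter acting on the mode $v$. Moving all interferometers to the end puts a circuit of cost $K$ in the form

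$$
\hat L\,R(v_K)\cdots R(v_1). \tag{5}
$$

### A. Mesh layout

One fixed layout realizes every circuit of this form. A diagonal of $M-1$ MZIs, each with two phase shifters, acts in turn on the waveguide pairs $(M-1,M),\dots,(1,2)$. It can route any chosen mode into waveguide 1 by nullifying one component at a time [1].

Let the $j$th diagonal $\Lambda_j$ route $\Lambda_{j-1}\cdots\Lambda_1v_j$ into waveguide 1, and follow it with an emitter $S$ on that waveguide. By induction,

$$
S\hat\Lambda_K\cdots S\hat\Lambda_1=\hat\Lambda_K\cdots\hat\Lambda_1\,R(v_K)\cdots R(v_1). \tag{6}
$$

A final Clements mesh supplies $L(\Lambda_K\cdots\Lambda_1)^{-1}$. A circuit with fewer than $K$ emitters is padded at the start with factors $R(e_1)$, which act trivially on dual-rail inputs.

```
1 ──────╥──●──╥──●──╥──●── ···
2 ───╥──╨──╥──╨──╥──╨──╥── ···
3 ╥──╨──╥──╨──╥──╨──╥──╨── ···
4 ╨─────╨─────╨─────╨───── ···
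```

*FIG. 1. The layout for $M=4$. Vertical links are MZIs and dots are emitters.*

We place the MZI on pair $(i,i+1)$ of diagonal $j$ in column $2j+M-i-2$, and emitter $j$ in column $2j+M-2$. This preserves the order of the components on each waveguide and gives the rectangular mesh of Fig. 1. The complete device has

$$
2(M-1)K+M^2\ \text{phase shifters and at most}\ 2K+2M\ \text{columns}. \tag{7}
$$

### B. Two-photon gates

Let $\mathcal H_r$ be the space of two photons in $r$ waveguides, with basis states $|2_a\rangle$ and $|1_a1_b\rangle$. We identify it with the symmetric tensors in $\mathbb C^r\otimes\mathbb C^r$. For $v$ supported on these waveguides, the gate $R(v)$ acts on $\mathcal H_r$ as

$$
R(v)=1+\lambda\,|vv\rangle\langle vv|,\qquad |vv\rangle=v\otimes v,\qquad\lambda=e^{i\varphi}-1\ne0. \tag{8}
$$

It is the identity when these waveguides hold fewer than two photons.

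Appendix A proves the following exact form of a known universality property [12, 13].

**Two-photon rule.** *For each $r\ge2$, every isometry from a proper subspace of $\mathcal H_r$ into $\mathcal H_r$ is the restriction of a product of $c(r)$ gates $R(v)$ supported on these $r$ waveguides. The number $c(r)$ depends only on $r$ and $\varphi$.*

In particular, a two-level unitary on the basis of $\mathcal H_m$ involves at most four waveguides. With one further empty waveguide $z$, it can be implemented at cost $c_1:=c(5)$, independently of $m$.

### C. Qubit storage

We begin every computation by freeing waveguides. The state space of two dual-rail qubits is a four-dimensional subspace of $\mathcal H_4$, and $\dim\mathcal H_3=6$. The two-photon rule therefore packs two qubits into three of their own four waveguides. We pack qubits $4,\dots,N$ in pairs, leaving at most one unpaired.

Using some of the freed waveguides, we spread photon 3 over 32 waveguides so that it carries five qubits. These are the logical qubits 1, 2, 3 and two ancilla qubits initialized to zero. Swapping qubits 1 and 2 into this register leaves photons 1 and 2 in fixed waveguides $h$ and $h'$. We call these two photons the *carriers*.

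We reserve an empty waveguide $g$, the waveguide $z$, and two waveguides for temporarily unpacking pairs. The remaining

$$
m=M-\tfrac32N-\mathcal O(1) \tag{9}
$$

waveguides form the *bus*. For large $N$ we have $m\ge\max(N/3,M/5)$. Setting up this arrangement, and undoing it at the end, costs $\mathcal O(N)$.

After at most two pairs are unpacked, each of the following operations involves at most two photons in a bounded number of waveguides. Each therefore costs $\mathcal O(1)$:

1. Any one- or two-qubit gate.
2. A swap of two waveguides that together hold at most one carrier, controlled by a qubit.
3. A qubit flip, controlled by a waveguide that holds at most one carrier.

If the carrier is absent in the last two operations, only one photon is involved, and the circuit acts as the identity, as required.

### D. Fidelity and idealizations

Equation (4) is the single-mode idealization used in the analysis of the QPGA cell [3]. We do not model loss, photon distinguishability, or the pulse distortion caused by real nonlinearities [14]. If the linear optics is ideal and each emitter has diamond-norm error at most $\epsilon$ on inputs with up to two photons, the triangle inequality bounds the total error by $K\epsilon$.

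## III. Exact state and operator preparation at any width

We first show how many emitters are necessary, and then match these bounds up to constant factors.

### A. Lower bounds

We count parameters as in Refs. [9, 12], keeping track of constants. The matrix elements of Eq. (5) between logical states are smooth functions of the lines spanned by $v_1,\dots,v_K$ and of the $2N$ output vectors $w_i=L^{-1}e_i$. These have at most

$$
2(M-1)K+4NM\le2M(K+2N)
$$

real parameters.

A simultaneous rotation of all these vectors that fixes the $2N$ input modes leaves the matrix elements unchanged. By Gram-Schmidt orthogonalization, we may thus take $v_j\in\mathbb C^{2N+j}$ and $w_i\in\mathbb C^{4N+K}$. The number of parameters is then also at most

$$
\sum_{j=1}^K2(2N+j-1)+4N(4N+K)\le(K+4N)^2 .
$$

The operators form a manifold of dimension $4^N$, and the unit state vectors form one of dimension $2^{N+1}-1$. A smooth family with fewer parameters covers a subset of measure zero. Hence

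$$
K_{\rm op}\ge\max\left\{\frac{4^N}{2M}-2N,\ 2^N-4N\right\},\qquad
K_{\rm st}\ge\max\left\{\frac{2^N-1}{M}-2N,\ 2^{N/2}-4N\right\}. \tag{10}
$$

These bounds hold for almost every individual target. They give the lower bounds in Eqs. (1)–(3).

### B. Implementation of general operators

Suppose that $2^k\le m$. We apply an operator to $k$ qubits using the encoder of Ref. [12]. Move one carrier to bus waveguide 0. For $j=0,\dots,k-1$, swap each waveguide $y<2^j$ with waveguide $y+2^j$, controlled by qubit $j$. Then flip qubit $j$, controlled by each of the waveguides $y+2^j$ in turn.

This maps the basis state $|x\rangle$ to the all-zero qubit state with the carrier in waveguide $x$. We apply the desired operator as an interferometer on the bus and reverse the encoding. The cost is $\mathcal O(2^k)$.

The quantum Shannon decomposition [15] writes any $n$-qubit operator as four $(n-1)$-qubit operators and $\mathcal O(2^n)$ one- and two-qubit gates. We stop this recursion at $k=\min(n,\lfloor\log_2m\rfloor)$ qubits. An operator on any $n\le N$ of the qubits then costs

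$$
\mathcal O\Big(4^{n-k}2^k+\sum_{j=k+1}^n4^{n-j}2^j\Big)=\mathcal O\!\left(\frac{4^n}{\min(M,2^n)}\right). \tag{11}
$$

Taking $n=N$ proves the operator part of Eq. (1).

### C. State preparation

Following Ref. [16], we take a Schmidt decomposition of the target across two halves of the register. We prepare the vector of Schmidt coefficients on $\lfloor N/2\rfloor$ qubits with $\mathcal O(2^{N/2})$ gates, and copy its basis label with controlled-NOT gates. One operator on each half then produces the Schmidt vectors. Equation (11) with $n\le\lceil N/2\rceil$ proves the state part of Eq. (1).

## IV. Circuit compilation at the parameter-counting limit

The encoder above spends several emitters on routing for each bus waveguide, which loses a constant factor. We now put the programmable information into the vectors $v_j$ themselves, and arrange for routing to use a vanishing fraction of the emitters.

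The construction has three parts. We load a window of logical states into the two-photon space of the bus. We show that small rotations of this space can be implemented with nearly $2m$ independent real parameters per emitter. Finally, we decompose the target so that almost all of the rotations are small. Jacobian ranks have been used before to measure what a circuit can reach [17], and the components of large linear meshes are known to concentrate near fixed settings [18]. Here we need versions of both ideas that are quantitative and apply to every target.

Throughout this section, $M\le2^{N/10}$, logarithms are to base 2, and $\|\cdot\|$ is the Frobenius norm. We fix an integer $t\ge2$, which will be taken large at the end. Implicit constants may depend on $t$ and $\varphi$, but $c_1$ does not depend on $t$. Define

$$
d=\frac{m(m+1)}2,\qquad p_0=\frac{t(t+1)}2,\qquad k=\lceil\log(m\log^3m)\rceil .
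$$

Let $p$ be the least multiple of $p_0$ with $p\ge2^k$, and let $q=d-p$. Then

$$
p=(1+o(1))2^k=\Theta(m\log^3m),\qquad pq/m=\Theta(m^2\log^3m). \tag{12}
$$

We denote the two-photon basis states of the bus by $\beta_0,\dots,\beta_{d-1}$.

### A. Addressing a window of basis states

Suppose that a product of gates $R(v)$ on the bus and $z$ implements $G\in\mathrm U(d)$ on $\mathcal H_m$. We will show that $G$ can be applied to any $d$ consecutive basis states $|j\rangle,\dots,|j+d-1\rangle$ of $n\le N$ qubits, with the identity on all other basis states, at an additional cost of $\mathcal O(m^2\log^2m)$.

We use two standard ancilla-free circuits. Addition of a constant modulo $2^n$ takes $\mathcal O(n^2)$ gates [20], and a single-qubit gate with $r$ controls takes $\mathcal O(r^2)$ gates [21]. The latter also gives any two-level unitary on the qubits at cost $\mathcal O(N^2)$, after conjugation by NOT and controlled-NOT gates.

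*Step 1.* Subtract $j$, so that the window becomes $0,\dots,d-1$. Let $\kappa=\lceil\log d\rceil$. Set the first ancilla qubit $f$ to 1 if the top $n-\kappa$ bits are zero. This costs $\mathcal O(N^2)=\mathcal O(m^2)$.

*Step 2.* For each $x=0,\dots,d-1$, perform three operations:

1. If $f=1$ and the low $\kappa$ bits equal $x$, swap waveguides $h$ and $g$. The condition is computed into the second ancilla and then uncomputed.
2. If $g$ is occupied, flip the low bits at which $x$ has a 1.
3. Exchange the carrier states $|1_g1_{h'}\rangle$ and $\beta_x$.

These operations cost $\mathcal O(\kappa^2)$. They send $|x\rangle$ to the all-zero state of the $n$ qubits, with $f=1$ and the carriers in $\beta_x$. States loaded earlier are unchanged, since they have $h$ and $g$ empty and their carriers in a different bus state. All other states are unchanged because their carriers remain in $h$ and $h'$.

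*Step 3.* The window states now differ only in the state of the bus, and all other states have an empty bus. Apply the circuit for $G$ and undo Steps 1 and 2.

The additional cost is $\mathcal O(d\kappa^2+m^2)=\mathcal O(m^2\log^2m)$, as claimed. By Eq. (12), this is $o(pq/m)$.

### B. Small rotations of the two-photon space

Write $\mathcal H_m=E\oplus F$, where $E$ is spanned by the first $p$ basis states and $F$ by the other $q$. For a linear map $X:E\to F$, let $\operatorname{graph}X=\{\xi+X\xi:\xi\in E\}$. We will show the following.

**Rotation rule.** *There is a radius $\rho=\Omega(1/(pm))$, with $\rho\le1$, such that for every $X$ with $\|X\|\le\rho$ some bus circuit $G$ satisfies $GE=\operatorname{graph}X$ and has cost at most*

$$
K_0=\left(1+\frac{2c_1}{t}+o(1)\right)\frac{pq}{m}. \tag{13}
$$

Since $X$ has $2pq$ real parameters, this is nearly $2m$ parameters per emitter.

*Step 1: a block of emitters.* Divide the bus into $t$ inner waveguides and $m'=m-t$ outer waveguides. Let $E_0=\mathcal H_t$ contain the states with both photons in inner waveguides. Let $F_0\cong\mathbb C^t\otimes\mathbb C^{m'}$ contain those with one inner and one outer photon.

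For $u\in\mathbb C^t$, the matrix $|u\rangle\langle uu|$ maps $E_0$ to $\mathbb C^t$. Its entries are nonzero multiples of the monomials $u_a\bar u_b\bar u_c$ with $b\le c$, which are linearly independent functions of $u$. These matrices therefore span all linear maps $E_0\to\mathbb C^t$, a space of dimension $s=tp_0$. They still span it after right multiplication by any fixed unitary.

We can thus choose unit vectors $u_1,\dots,u_s\in\mathbb C^t$ one after another so that

$$
T_j=|u_j\rangle\langle u_ju_j|\,W_{j-1},\qquad W_j=R(u_j)\cdots R(u_1)\big|_{E_0},\qquad W_0=1, \tag{14}
$$

form a basis. This choice does not depend on $m$.

Every linear map $Y:E_0\to F_0$ now has a unique expansion

$$
Y=\sqrt2\,\lambda\sum_{j=1}^sT_j\otimes\delta_j,\qquad\delta_j\in\mathbb C^{m'},\qquad\sum_j|\delta_j|^2=\mathcal O(\|Y\|^2). \tag{15}
$$

The bound is independent of $m$ because the expansion is performed separately for each outer waveguide. Define the circuit

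$$
Q(Y)=R(v_s)\cdots R(v_1),\qquad v_j=\frac{u_j+\delta_j}{\sqrt{1+|\delta_j|^2}}. \tag{16}
$$

At $Y=0$, each factor preserves $E_0$ and fixes every basis state outside $E_0$. By Eq. (8), the first-order change in the $j$th factor is

$$
\lambda\big(|w_j\rangle\langle u_ju_j|+|u_ju_j\rangle\langle w_j|\big),\qquad w_j=u_j\otimes\delta_j+\delta_j\otimes u_j\in F_0 .
$$

Under the identification of $F_0$ with $\mathbb C^t\otimes\mathbb C^{m'}$, the vector $w_j$ is $\sqrt2\,u_j\otimes\delta_j$. The product rule and Eq. (15) give

$$
dQ(0)[Y]=Y+(\text{an operator with range in }E_0). \tag{17}
$$

*Step 2: tiling with blocks.* Cut the basis of $E$ into groups $A$ of size $p_0$. Cut the basis of $F$ into groups $B$ of size $tm'$, allowing the last group to be smaller.

For each $B$, choose a permutation $\Pi_B$ of basis states that moves $B$ into $F_0$, using at most $tm'$ transpositions. For each $A$, choose a further permutation $\Pi_{AB}$ that moves $\Pi_BA$ onto the basis of $E_0$ and fixes $\Pi_BB$, using at most $p_0$ transpositions.

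Given $Y:E\to F$, these permutations turn its block $Y_{BA}$ into a map $\tilde Y_{BA}:E_0\to F_0$, with zero rows in any unused positions of $F_0$. Define

$$
G(Y)=\prod_B\left[\Pi_B^{-1}\left(\prod_A\Pi_{AB}^{-1}\,Q(\tilde Y_{BA})\,\Pi_{AB}\right)\Pi_B\right], \tag{18}
$$

with the products in any fixed order. A transposition costs $c_1$, so each group $B$ costs at most

$$
2c_1tm'+\frac p{p_0}(tp_0+2c_1p_0)=tp\left(1+\frac{2c_1}t+\frac{2c_1m'}p\right).
$$

There are at most $q/(tm')+1$ groups. Since $m'/p\to0$, $m'/m\to1$, and $q/m'\to\infty$, the total cost is bounded by Eq. (13).

*Step 3: solving for the parameters.* At $Y=0$, the conjugated block belonging to $(A,B)$ acts unitarily on the span of $A$ and fixes all other basis states. In particular, $G(0)$ preserves $E$ and is the identity on $F$.

Write $G_{FE}$ for the block of $G$ that maps $E$ to $F$, and $G_{EE}$ for its block on $E$. By Eq. (17), the derivative $J=dG_{FE}(0)$ acts blockwise as

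$$
(JY)_{BA}=Y_{BA}W_{BA}. \tag{19}
$$

Here $W_{BA}$ is the unitary that the preceding blocks induce on the span of $A$ at $Y=0$. Thus $J$ is an invertible isometry in the Frobenius norm.

Appendix B uses this fact to solve

$$
G_{FE}(Y)=X\,G_{EE}(Y) \tag{20}
$$

exactly whenever $\|X\|\le\rho$, with $\rho=\Omega(1/K_0)=\Omega(1/(pm))$. Equation (20) says that $G(Y)E\subseteq\operatorname{graph}X$. Both spaces have dimension $p$, so they are equal. This proves the rotation rule.

### C. Nullification with mostly small rotations

Let $V$ be a $D\times p$ matrix with orthonormal columns, whose rows are labelled by $D$ consecutive basis states of $n\le N$ qubits. We will construct a unitary that acts only on these states and has $V$ as its first $p$ columns on them. Its cost will be at most

$$
\left(1+\frac{2c_1}t+o(1)\right)\frac{pD}m+o\!\left(\frac{2^N}m\right). \tag{21}
$$

We reduce $V$ to the first $p$ columns of the identity by applying the inverses of a sequence of circuits. Only the circuits themselves have to be implemented. To control the size of the rotations we track a determinant, as is done in rank-revealing factorizations [19].

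*Step 1: choosing a pivot.* Select $p$ rows greedily, each time taking the row with the largest component orthogonal to those already selected. After $i<p$ selections, the squared norms of these components sum to $p-i\ge1$, so the largest is at least $1/D$. The selected rows form a matrix $P$ with

$$
\det(P^\dagger P)\ge D^{-p}\ge2^{-Np}. \tag{22}
$$

Move these rows to the top with at most $p$ transpositions.

*Step 2: sweeping the rows.* Take the window consisting of the pivot $P$ and the next $q$ rows, which form a block $Z$. The columns of this window span $\operatorname{graph}X$, where $X=ZP^{-1}$. We choose a bus circuit $G$ with $GE=\operatorname{graph}X$, so that

$$
G^{-1}\begin{pmatrix}P\\Z\end{pmatrix}=\begin{pmatrix}P'\\0\end{pmatrix}. \tag{23}
$$

If $\|X\|\le\rho$, we call the window *small* and use the rotation rule. Otherwise we call it *large* and build $G$ from at most $pd$ Givens rotations, at cost $\mathcal O(pm^2)$.

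With $p$ further transpositions in the bus, we move $P'$ to the last $p$ rows of the window, where it serves as the next pivot. We repeat while at least $q$ rows remain below the pivot.

There are at most $D/q$ windows. Including the addressing of Section IV A, a small window costs $K_0+c_1p+\mathcal O(m^2\log^2m)$. The small windows together therefore cost at most the first term of Eq. (21).

*Step 3: counting the large windows.* Since $G$ is unitary, $P'^\dagger P'=P^\dagger P+Z^\dagger Z=P^\dagger(1+X^\dagger X)P$. Hence

$$
\det(P'^\dagger P')\ge(1+\|X\|^2)\det(P^\dagger P). \tag{24}
$$

In particular, the pivot stays invertible. It is always a submatrix of an isometry, so its determinant has modulus at most 1. By Eqs. (22) and (24), the number of large windows is at most

$$
\frac{Np}{\log(1+\rho^2)}\le\frac{Np}{\rho^2}=\mathcal O(Np^3m^2).
$$

This holds for every $V$, however many rows it has. Using $m\le2^{N/10}$, the total cost of the large windows is

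$$
\mathcal O(Np^4m^4)=\mathcal O(N^{13}m^8)=o(2^N/m). \tag{25}
$$

*Step 4: the remaining rows.* Fewer than $d$ nonzero rows remain. We finish the reduction with $\mathcal O(pd)$ two-level unitaries on the qubits. Together with Step 1, this costs $\mathcal O(pdN^2)$, which is also within the bound of Eq. (25). This proves Eq. (21).

### D. Arbitrary states and operators

For a target state, take a Schmidt decomposition between $N-k$ qubits and the other $k$:

$$
|\psi\rangle=\sum_{x<2^k}\sigma_x|a_x\rangle|b_x\rangle .
$$

The state $\sum_x\sigma_x|x\rangle|b_x\rangle$ involves only $2k$ qubits, so it can be prepared at cost $\mathcal O(4^k)=o(2^N/m)$ [15]. Complete the vectors $|a_x\rangle$ to $p$ orthonormal columns, and apply Eq. (21) with $D=2^{N-k}$. Since $p/2^k\to1$,

$$
K_{\rm st}\le\left(1+\frac{2c_1}t+o(1)\right)\frac{2^N}m. \tag{26}
$$

For a target operator $U$, apply Section IV C to its first $p$ columns. By unitarity, the remaining factor has the form $1_p\oplus U'$. We repeat the procedure on $U'$, whose rows are again consecutive basis states. A final block of size less than $p$ costs $\mathcal O(p^2N^2)$.

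The successive row counts are $D_i=2^N-ip$. There are at most $2^N/p$ of them, and $\sum_ipD_i\le4^N/2+p2^N$. Summing Eq. (21) gives

$$
K_{\rm op}\le\left(1+\frac{2c_1}t+o(1)\right)\frac{4^N}{2m}. \tag{27}
$$

Equations (26) and (27) hold for every fixed $t$, and $c_1$ is independent of $t$. Letting first $N$ and then $t$ tend to infinity, and substituting Eq. (9), proves the upper bounds in Eqs. (2) and (3).

### E. Comparison of resources

Suppose that $M/N\to\infty$ and $M\le2^{N/10}$. By Eqs. (2) and (7), the mesh of Fig. 1 implements every operator with

$$
(1+o(1))\frac{4^N}{2M}\ \text{emitters},\qquad(1+o(1))\,4^N\ \text{phase shifters},\qquad(1+o(1))\frac{4^N}M\ \text{columns}. \tag{28}
$$

All three numbers are optimal to leading order. The emitter count matches Eq. (10). Any universal device needs at least $4^N-1$ tunable phases, by dimension counting.

For the depth, consider any mesh whose columns consist of disjoint two-mode interferometers, with any number of emitters between columns. The output phases of each interferometer commute with the emitters and can be absorbed into the next column. Each column then contributes at most $M$ parameters, and the final phases contribute $M$ more. At least $4^N/M-1$ columns are therefore required.

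| Design | Waveguides | Emitters for a general operator |
|---|---|---|
| QPGA with the algorithm of Ref. [3] | $2N$ | $\mathcal O(N^34^N)$ |
| Any circuit of two-emitter $\mathrm c\sigma_z$ cells [9] | $2N$ | at least $(4^N-3N-1)/2$ |
| Single-photon encoding [12] | $\Theta(2^N)$ | $\Theta(2^N)$ |
| This work | $2N$ | at most $(1+o(1))\,4^N/N$ |
| This work | $N\ll M\le2^{N/10}$ | $(1+o(1))\,4^N/(2M)$, optimal |
| This work | any $M\ge2N$ | $\Theta(4^N/\min(M,2^N))$, optimal order |

*TABLE I. Worst-case emitter counts for exact implementation.*

The phase $\varphi$ does not appear in Eq. (28). A weak nonlinearity increases the routing cost $c_1$, but this cost is absorbed by taking longer blocks in Section IV B.

## V. Conclusion

We have shown that a rectangular MZI mesh with one row of fixed emitters is a universal gate array for dual-rail qubits, and we have determined how many emitters such a device needs. In Section III we found the order of this number at every width. In Section IV we found its leading constant for $N\ll M\le2^{N/10}$. In that range, one nearest-neighbor layout asymptotically minimizes the numbers of emitters, phase shifters, and columns at the same time, giving a multi-photon counterpart of the Clements design.

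The results are asymptotic and concern ideal components. The routing overhead is substantial at small $N$, and we claim no saving for few-qubit chips. The leading constant also remains open in two regimes. For $M=\mathcal O(N)$, the bounds in Eqs. (2) and (3) differ by a factor of at most four, because the stored qubits occupy part of the mesh. For $M>2^{N/10}$, we have determined only the order.

## Appendix A: Derivation of the two-photon rule

Let $d_r=\dim\mathcal H_r$. Each gate $R(v)$ has determinant $e^{i\varphi}$ on $\mathcal H_r$. An isometry on a proper subspace extends to a unitary with any prescribed determinant. It therefore suffices to find an integer $c$ such that products of $c$ gates give every unitary with determinant $e^{ic\varphi}$.

*Step 1.* Vary $v$ in a direction $\delta\perp v$, and put $w=v\otimes\delta+\delta\otimes v$. Equation (8) gives

$$
R(v)^{-1}dR=\lambda|w\rangle\langle vv|-\bar\lambda|vv\rangle\langle w|. \tag{A1}
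$$

Let $\mathcal T_v\subset\mathfrak{su}(d_r)$ be the real vector space of these operators. For $v=e_a$ and $\delta\in\mathbb Ce_b$, it contains both off-diagonal generators on the pair $|2_a\rangle,|1_a1_b\rangle$, because $\lambda\ne0$. These pairs form a connected graph on the basis of $\mathcal H_r$. Commutators along its paths give all off-diagonal generators, and commutators of those give the diagonal ones. The spaces $\mathcal T_v$ thus generate $\mathfrak{su}(d_r)$ as a Lie algebra.

*Step 2.* Let $\mathcal G$ be the closure of the set of finite products of gates. A closed subsemigroup of a compact group is a group, so $\mathcal G$ is a group. Let $\mathfrak g$ be the real span of all spaces $\gamma^{-1}\mathcal T_v\gamma$ with $\gamma\in\mathcal G$.

This span is invariant under conjugation by $\mathcal G$. Differentiating conjugation along the curves $R(v)^{-1}R(v(\tau))$ shows that it is invariant under commutators with every $\mathcal T_v$. By Step 1, $\mathfrak g=\mathfrak{su}(d_r)$. By continuity, the same span is obtained when $\gamma$ ranges only over finite products.

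*Step 3.* Consider a product $\gamma=R(v_\ell)\cdots R(v_1)$, with partial products $\gamma_j$. As the vectors vary, $\gamma^{-1}d\gamma$ ranges over

$$
\sum_j\gamma_{j-1}^{-1}\mathcal T_{v_j}\gamma_{j-1}. \tag{A2}
$$

Suppose that this is a proper subspace of $\mathfrak{su}(d_r)$. Since $\gamma^{-1}\mathfrak g\gamma=\mathfrak{su}(d_r)$, there are a finite product $\gamma'$ and a vector $v$ such that $(\gamma'\gamma)^{-1}\mathcal T_v\,\gamma'\gamma$ is not contained in it. Appending $\gamma'$ and then $R(v)$ increases the dimension of the space in Eq. (A2). After finitely many extensions, the derivative is onto $\mathfrak{su}(d_r)$.

*Step 4.* By the submersion theorem, products of some fixed length $\ell$ now cover $\gamma\mathcal B$, where $\mathcal B$ is a conjugation-invariant open neighborhood of the identity in $\mathrm{SU}(d_r)$. Since $\mathrm{SU}(d_r)$ is compact and connected, $\mathcal B^a=\mathrm{SU}(d_r)$ for some integer $a$. Products of length $a\ell$ therefore cover $(\gamma\mathcal B)^a=\gamma^a\,\mathrm{SU}(d_r)$. We may take $c(r)=a\ell$.

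## Appendix B: Exact solution for the rotation parameters

We solve Eq. (20) by a contraction argument. A variable factor in Eq. (18) has the form

$$
1+\lambda\,\frac{|y\otimes y\rangle\langle y\otimes y|}{(1+|\delta|^2)^2},\qquad y=u+\delta,\qquad|u|=1,\qquad\delta\perp u .
$$

The Frobenius norm of an outer product is the product of the norms of its two vectors. For $|\delta|\le1$, the first and second derivatives of this factor with respect to $\delta$ are therefore bounded by constants independent of $m$.

There are at most $K_0$ variable factors. Their vectors $\delta_j(Y)$ depend linearly on $Y$. Equation (15) and the Cauchy-Schwarz inequality give

$$
\sum_j|\delta_j(Y)|^2=\mathcal O(\|Y\|^2),\qquad\sum_j|\delta_j(Y)|=\mathcal O(\sqrt{K_0}\,\|Y\|).
$$

In the product rule for $G$, every undifferentiated factor is unitary. Each term of the second derivative contains either one twice-differentiated factor or two once-differentiated factors. It follows that there is a constant $C\ge1$, depending only on $t$ and $\varphi$, such that for $\|Y\|\le1/C$,

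$$
\|dG(Y)[Y_1]\|\le C\sqrt{K_0}\,\|Y_1\|,\qquad
\|d^2G(Y)[Y_1,Y_2]\|\le CK_0\|Y_1\|\,\|Y_2\|. \tag{B1}
$$

Set $\rho=1/(8CK_0)$ and suppose that $\|X\|\le\rho$. Define

$$
\Phi(Y)=Y-J^{-1}\big[G_{FE}(Y)-X\,G_{EE}(Y)\big]. \tag{B2}
$$

Since $G_{FE}(0)=0$, $G_{EE}(0)$ is unitary, and $J$ is an isometry, we have $\|\Phi(0)\|\le\rho$. On the ball $\|Y\|\le2\rho$, Eq. (B1) and the identity $dG_{FE}(0)=J$ give

$$
\|d\Phi(Y)[Y_1]\|\le\big(2\rho\,CK_0+\rho\,C\sqrt{K_0}\big)\|Y_1\|\le\tfrac38\|Y_1\|. \tag{B3}
$$

Thus $\Phi$ maps this ball into itself and is a contraction. Its fixed point solves Eq. (20) exactly, and the iteration $Y\mapsto\Phi(Y)$ converges to it geometrically from $Y=0$.
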